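\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\bf The approximability of optimizing positional scoring rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problem {\sf OptPSR}, each agent ranks $d$ alternatives, and we seek the positional scoring rule whose outcome agrees with the largest weight of given pairwise comparisons. The best ratio known in polynomial time was $k/d$ for any constant $k$, while approximation beyond $23/24$ was known to be NP-hard. We give a randomized polynomial-time algorithm with ratio $(\log d)^{\Omega(\log\log d)}/d$. We also show that $(\log d)^{O(\log\log d)}/d$ is the best possible, under a hardness hypothesis for planted constraint satisfaction problems. Assuming only $\mathrm{P}\neq\mathrm{NP}$, the ratio $d^{-1+\epsilon}$ is unattainable for every $\epsilon>0$.
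\end{abstract}

\section{Introduction}
In peer grading and in rating systems, each participant compares only some of the alternatives. A positional scoring rule merges these incomplete rankings by awarding points according to position. Caragiannis, Chatzigeorgiou, Krimpas, and Voudouris~\cite{CCKV} proposed to choose the points by fitting them to comparisons that are known to be correct. They called the resulting optimization problem {\sf OptPSR}.

For rankings of length $d$ and a set $C$ of comparisons, their algorithm \texttt{BestApproval} is $1/d$-approximate. Their algorithm \texttt{ApxPSR}$_k$ is $\lceil d/k\rceil^{-1}$-approximate, with a running time that grows as $|C|^k$. In the other direction, they proved that beating the ratio $23/24$ by a constant is NP-hard, and left the following question open.
\begin{quote}
Which approximation ratio, as a function of $d$, can be achieved for {\sf OptPSR} in polynomial time?
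\end{quote}

\subsection{Our contribution}
Our main result (Theorem~\ref{thm:main}) is a randomized polynomial-time algorithm with ratio
\[
(\log d)^{c_1\log\log d}/d
\]
for an absolute constant $c_1>0$. Its advantage over \texttt{BestApproval} exceeds every power of $\log d$. The guarantee holds for all instances, including those in which the numbers of agents are written in binary. The constant $c_1$ is tiny, so the algorithm is of theoretical interest only.

This ratio appears to be the true one. Theorem~\ref{thm:tight} rules out the ratio $(\log d)^{c_2\log\log d}/d$ for another constant $c_2$, even in quasi-polynomial time. That theorem is conditional on an average-case assumption (Hypothesis~\ref{hyp}), which we have not been able to replace by a standard worst-case one. Under $\mathrm{P}\ne\mathrm{NP}$ alone, a simple reduction lowers the bound of $23/24$ to $d^{-1+\epsilon}$ (Theorem~\ref{thm:np}).

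\subsection{Related work}
We know of no bounds stated for {\sf OptPSR} that improve on~\cite{CCKV}. The problem is a maximum feasible subsystem problem with mandatory sign constraints. Amaldi and Kann~\cite{AK} related problems of this kind to maximum independent set, and Theorem~\ref{thm:np} follows their idea.

For independent set in $d$-vertex graphs, Feige~\cite{F04} achieved the ratio $\Omega(\log^3d/(d(\log\log d)^2))$ in polynomial time. Recently, Lovett~\cite{L26} achieved $2^{\Omega((\log d)^{1/3})}/d$ in quasi-polynomial time. His work is the closest to ours in technique: it obtains density increments from a semidefinite program through the spectral positivity argument of Kelley and Meka~\cite{KM}. The two moment inequalities in our Lemma~\ref{lem:split} come from this line of work (see also~\cite{KLM}). Recursing on the two sides of a sparse pair goes back to Erd\H{o}s and Hajnal~\cite{EH}. {\sf OptPSR} adds two difficulties. Each selected coordinate needs a numerical value from a huge range, and it is useful only if many of its constraints remain satisfied.

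Deriving inapproximability from random constraint satisfaction problems was pioneered by Feige~\cite{F02}. Barak, Kindler, and Steurer~\cite{BKS} extended his hypothesis to general predicates and discussed large alphabets and arities. Evidence for our hypothesis comes from the sum-of-squares lower bounds of Kothari et al.~\cite{KMOW}. The random marks in our reduction are in the spirit of randomized graph products~\cite{BS}.

\subsection{Roadmap}
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:fast} speeds up \texttt{ApxPSR}, which takes care of very long inputs. Section~\ref{sec:apx} contains the main algorithm, Section~\ref{sec:hard} the hardness results, and Section~\ref{sec:open} some open problems.

\section{Problem statement}\label{sec:problem}
A scoring vector $s_1\ge\dots\ge s_d\ge0$ gives an alternative $s_j$ points for each agent who ranks it $j$-th. A constraint is an ordered pair of alternatives with a non-negative weight, and it is satisfied if the first alternative gets strictly more points. Let $\delta_j$ be the number of appearances of the first alternative in position $j$, minus that of the second. The constraint then reads $\sum_j\delta_js_j>0$. Given these integers and the weights, {\sf OptPSR} asks for a scoring vector that maximizes the \emph{gain}, the total weight of satisfied constraints. We write $\OPT$ for the maximum gain and $n$ for the bit length of the input. A solution is $\rho$-approximate if its gain is at least $\rho\cdot\OPT$. Logarithms are to base~$2$.

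As in~\cite{CCKV}, put $\alpha_v=s_v-s_{v+1}$, with $s_{d+1}=0$, and $a_v=\delta_1+\dots+\delta_v$. The problem takes the following form, which we use from now on.
\begin{quote}
Given a list $C$ of vectors $a\in\mathbb{Z}^d$ with weights $w(a)\geq 0$, find $\alpha\in\mathbb{R}^d_{\ge0}$ that maximizes the total weight of the vectors with $a\cdot\alpha>0$.
\end{quote}
Every such list comes from a profile. For each $a$, take two new alternatives and put one of them $|a_j-a_{j-1}|$ times in position $j$, according to the sign of this difference (with $a_0=0$). Fill the other positions with dummies.

\texttt{BestApproval} returns the best unit vector $e_v$. A satisfiable constraint has a positive entry, so this vector has gain at least $\OPT/d$.

\begin{example}\label{ex:is}
Given a graph on $[d]$, create for each vertex $v$ the constraint $\alpha_v>\sum_{u\sim v}\alpha_u$, with unit weight. The constraints of two adjacent vertices contradict each other. The indicator vector of an independent set satisfies the constraints of all its members. Hence $\OPT$ is the independence number.\hfill$\qed$
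\end{example}

\section{A faster version of \texttt{ApxPSR}}\label{sec:fast}
The exact algorithm \texttt{Regions} of~\cite[Theorem 1]{CCKV} runs in time $|C|^d\poly(n)$, and \texttt{ApxPSR}$_k$ applies it to blocks of $k$ coordinates. It suffices to apply it to a sample of the constraints.

\begin{lemma}\label{lem:fast}
For $k\le d$, a $\frac12\lceil d/k\rceil^{-1}$-approximate solution can be found with probability at least $1/2$ in time $k^{O(k)}\poly(n)$.
\end{lemma}
\begin{proof}
Partition $[d]$ into $\lceil d/k\rceil$ blocks of size at most $k$. If $a\cdot\alpha>0$, then the restriction of $\alpha$ to some block also satisfies $a$. So some block supports a vector of gain at least $\OPT/\lceil d/k\rceil$.

For each block, keep the constraints with a positive entry in it. The best vector on the block satisfies at least a $1/k$ fraction of their weight. Sample $O(k^4)$ of them in proportion to weight. Homogeneous halfspaces in $\mathbb{R}^k$ have VC dimension $k$. Hence, by~\cite{VC}, with probability at least $1/2$ the sample estimates the satisfied fraction within $1/(4k)$ for all vectors at once. Running \texttt{Regions} on the sample then gives at least half the optimum of the block. Return the best vector over all blocks.
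\end{proof}

\section{Approximating {\sf OptPSR}}\label{sec:apx}
We assume that $d$ exceeds a large absolute constant, since otherwise \texttt{Regions} is polynomial. Set
\[
\lambda=\lfloor(\log d)^{1/50}\rfloor,\qquad K=2^{\lfloor(\log\lambda)^2/200\rfloor}=(\log d)^{\Theta(\log\log d)}.
\]
Our target ratio is $K/d$. We also use an integer parameter $h$ with $\lambda^{1/8}\le h\le\lambda^{1/3}$. Note that $2^h$ exceeds every fixed power of $\lambda K$, and that $2^{\lambda^{40}}=d^{o(1)}$.

The plan is to find two sets of coordinates that rarely interfere with each other, solve both recursively, and so double the gain. Procedure \texttt{Ruler} guesses approximate values for the coordinates, after which such a pair of sets exists but is hidden. Procedure \texttt{Split} either finds a pair or finds a subset in which the optimal solution is denser. Passing to a subset of coordinates is cheap. Passing to a subset of constraints is expensive, since it multiplies the depth of recursion that we need. We can afford about $\log\lambda$ expensive steps, and each raises the density by a factor of about $\lambda$. This explains the value of $K$.

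\subsection{From scoring vectors to placements}
Fix an optimal solution $\alpha^*$ for the analysis. The constraints are strict and homogeneous, so we may take $\alpha^*$ to be a vertex of the polyhedron defined by $\alpha\ge1$ and by $a\cdot\alpha\ge1$ for the constraints it satisfies. The \emph{heights} $z_v=\lfloor\log\alpha^*_v\rfloor$ then lie in $[0,2^{J_0}]$, for a computable integer $J_0=O(\log n)$.

We may assume $\OPT>0$. Scale the weights so that \texttt{BestApproval} has gain $1$; then $\OPT\le d$. Until Section~\ref{sec:final}, we assume that
\begin{equation}\label{eq:assume}
\OPT>d/K\qquad\text{and}\qquad J_0<2^{\lambda^{1/8}}.
\end{equation}

Discard the constraints of weight zero and those with more than $2K$ positive entries. An \emph{item} is a pair $x=(v,a)$, where $a$ is a remaining constraint and $a_v>0$. It has weight $w(a)$, and $v$ is its \emph{leader}. It is \emph{good} if $a\cdot\alpha^*>0$ and $v$ maximizes $a_v\alpha^*_v$. For a coordinate $u$, define
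\[
\tau(x,u)=\begin{cases}
-\infty&\text{if }u=v,\\
\lfloor\log(a_v/|a_u|)\rfloor-\lambda&\text{if }a_u<0,\\
+\infty&\text{otherwise,}
\end{cases}
\qquad\qquad \mathrm{slack}(x,u)=\tau(x,u)-(z_u-z_v).
\]
A \emph{placement} is a set $U$ of at most $2^\lambda$ coordinates with rational positions $p_u$, $u\in U$. It \emph{serves} $x=(v,a)$ if $v\in U$ and $p_u-p_v<\tau(x,u)$ for all $u\in U\setminus\{v\}$.

\begin{lemma}\label{lem:place}
(a) If a placement serves items of total weight at least $2K^2$, then the vector with $\alpha_u=2^{\lfloor p_u\rfloor}$ on $U$ and zero elsewhere has gain at least $K$.

(b) For each good item $x$, at most $\sqrt d$ coordinates $u$ have $\mathrm{slack}(x,u)\le0$.

(c) At least $d/(4K)$ coordinates each lead good items of total weight at least $1/(4K)$.
\end{lemma}
\begin{proof}
(a) If $(v,a)$ is served, then $|a_u|\alpha_u\le2^{-\lambda}a_v\alpha_v$ whenever $a_u<0$. Fewer than $2^\lambda$ such terms are non-zero, so $a\cdot\alpha>0$. Each constraint belongs to at most $2K$ items.

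(b) For a good item, $\sum_{u:a_u<0}|a_u|\alpha_u^*<2Ka_v\alpha_v^*$. Each $u\ne v$ with non-positive slack contributes at least $2^{-\lambda-2}a_v\alpha^*_v$ to this sum, and $2^{\lambda+3}K+1\le\sqrt d$.

(c) The constraints with $a_v>0$ weigh at most $1$ for each $v$. Hence the discarded constraints weigh at most $d/(2K)$, and the good items weigh at least $d/(2K)$. Coordinates with good weight below $1/(4K)$ account for at most $d/(4K)$ of this, and every other coordinate for at most $1$.
\end{proof}

Our subproblems are \emph{states} $\cS=(L,t,J)$. Here $L$ is a set of items, $J\le J_0$ is an integer \emph{scale}, and $t$ assigns a rational \emph{center} $t_v$ to each member of the set $R$ of leaders of $L$. We call $R$ the coordinates of the state, and write $L_v$ for the items of $L$ led by $v$. A \emph{solution} of $\cS$ is a placement with $U\subseteq R$ and $|p_u-t_u|\le2^{J+2}$ for all $u\in U$. Its \emph{value} is the weight of the items of $L$ that it serves.

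A set $I\subseteq R$ is a \emph{$(b,\pi,\ell)$-witness} for $\cS$ if
\begin{itemize}
\item[(W1)] for every $v\in I$, the good items of $L_v$ weigh at least $\max\{b,\pi\,w(L_v)\}$;
\item[(W2)] the numbers $t_v-z_v$, $v\in I$, lie in an interval of length $2^J$;
\item[(W3)] $|I|\ge2^{-\ell\sqrt\lambda}|R|$ and $|I|\ge2^{-\ell\lambda^{21}}d$.
\end{itemize}
Witnesses appear only in the analysis. The \emph{initial state} consists of all items, with $t=0$ and $J=J_0$. By Lemma~\ref{lem:place}(c), it has a $(\frac1{4K},\frac1{4K},1)$-witness.

Let $\mu_v$ be the distribution on $L_v$ that is proportional to weight, and let $\mu_v^*$ be $\mu_v$ conditioned on the good items. By (W1), $\mu_v\ge\pi\mu_v^*$ for $v\in I$. Let $\nu$ and $\nu^*$ be uniform on $R$ and on $I$, and put $\mu=\E_{v\sim\nu}\mu_v$ and $\mu^*=\E_{v\sim\nu^*}\mu^*_v$. The algorithm knows only the distributions without a star.

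\subsection{Guessing the heights}
The range of the heights is too large for blind guessing. However, a small slack reveals a difference of two heights, while a large slack tolerates an error in that difference. \texttt{Ruler} looks for a scale at which both effects can be used.

For $u,v\in R$, define a random estimate $e(u,v)$ of $z_v-z_u$. With probability $1/2$ it equals $\tau(x,v)$ for $x\sim\mu_u$, and otherwise it equals $-\tau(x,u)$ for $x\sim\mu_v$.

Given $\cS$, \texttt{Ruler} picks an integer $i\in[\min\{0,J\},J]$ and coordinates $v_0,u_A,u_B\in R$, uniformly and independently. For $v\in R$, it sets
\[
\hat t_v=\begin{cases}t_v&\text{if }i=J,\\ t_{v_0}+e(v_0,u_A)+e(u_A,v)&\text{if }i<J,\end{cases}
\qquad\qquad t^A_v=\hat t_v+m_v2^{i-5}.
\]
The estimate $e(v_0,u_A)$ is drawn once. The estimate $e(u_A,v)$ and a uniform $m_v\in\{-64,\dots,64\}$ are drawn independently for each $v$. The items of $v$ are deleted if one of its estimates is infinite or if $|t_v^A-t_v|>2^{J+1}$. This gives a state $\cA$ with centers $t^A$ and scale $i-5$. An independent repetition with $u_B$ in place of $u_A$ gives a state $\cB$. Solutions of $\cA$ and of $\cB$ are also solutions of $\cS$.

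A coordinate $u$ of $\cB$ \emph{threatens} an item $x$ of $\cA$ with leader $v$ if $t_u^B-t_v^A+2^{i-2}\ge\tau(x,u)$. Threats in the other direction are defined symmetrically. When solutions of $\cA$ and $\cB$ on disjoint sets are united, a served item stays served unless a coordinate of the other solution threatens it. For coordinates $v$ of $\cA$ and $u$ of $\cB$ that lie in $I$, let
\[
F(v,u)=\mu_v^*(\text{items threatened by }u)+\mu_u^*(\text{items threatened by }v).
\]

\begin{lemma}\label{lem:ruler}
Let $I$ be a $(b,\pi,\ell)$-witness for $\cS$ with $\pi\ge1/(8K)$ and $\ell\le\lambda^{1/3}$, and let $\theta=2^{-3h}$. With probability at least $2^{-\lambda}$, there are $I_A,I_B\subseteq I$, of size at least $\theta^7|I|$ each, that satisfy (W1) and (W2) in $\cA$ and $\cB$ respectively, and such that $F$ has average at most $70\theta$ on $I_A\times I_B$.
\end{lemma}
\begin{proof}
Define a graph $\Gamma_i$ on $I$ by joining $u$ and $v$ if $\Pr_{x\sim\mu_v^*}[0<\mathrm{slack}(x,u)\le2^i]\ge\theta$, or if this holds with $u$ and $v$ exchanged. Along an edge, $e(u,v)$ has error at most $2^i$ with probability at least $\pi\theta/2$. Finite slacks are integers, so $\Gamma_i$ is empty for $i<0$.

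\emph{The scale.} Let $N_i(v)$ be the set of vertices that have at least $\theta^3|I|$ common neighbors with $v$ in $\Gamma_i$. For $i<J$, let $\phi(i)$ be the $\lceil\theta^2|I|\rceil$-th largest of the numbers $|N_i(v)|$, and let $\phi(J)=|I|$. We have $\phi(\min\{0,J\}-1)=0$, and by~\eqref{eq:assume} there are at most $1/\theta$ choices of $i$. Hence one of them satisfies $\phi(i)\geq\phi(i-1)+\theta|I|$. Suppose that it is picked.

If $i<J$, suppose also that $v_0$ is one of the at least $\theta^2|I|$ vertices with $|N_i(v_0)|\ge\phi(i)$, and put $I_0=N_i(v_0)$. If $i=J$, suppose that $v_0\in I$, and put $I_0=I$. In both cases $|I_0|\ge\phi(i-1)+\theta|I|$.

\emph{A sparse pair.} We claim that there are $P,Q\subseteq I_0$, of size at least $\theta^2|I|$ each, such that every vertex of $P$ has at most $\theta|Q|$ neighbors in $Q$ in the graph $\Gamma_{i-1}$. The set $I_1=\{v\in I_0:|N_{i-1}(v)|\le\phi(i-1)\}$ omits fewer than $\theta^2|I|$ vertices of $I_0$. If $(P,Q)=(I_1,I_0)$ fails, some $v_1\in I_1$ has more than $\theta|I_0|\ge\theta^2|I|$ neighbors in $I_0$. Let $Q$ consist of them, and let $P=I_0\setminus N_{i-1}(v_1)$. Then $|P|\ge\theta|I|$, and each vertex of $P$ has fewer than $\theta^3|I|\le\theta|Q|$ neighbors in $Q$. This proves the claim.

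If $i=J$, put $(P',Q')=(P,Q)$. Let $i<J$. For any $W\subseteq I_0$, averaging shows that at least $\theta^3|I|/2$ vertices are adjacent in $\Gamma_i$ both to $v_0$ and to at least $\theta^3|W|/2$ members of $W$. Suppose that $u_A$ is such a vertex for $W=P$, and let $P'$ be its neighborhood in $P$. At least half of $Q$ have at most $2\theta|P'|$ neighbors in $P'$ in $\Gamma_{i-1}$. Suppose that $u_B$ is such a vertex for this half, and let $Q'$ be its neighborhood there. Suppose finally that $e(v_0,u_A)$ and $e(v_0,u_B)$ have error at most $2^i$.

In both cases $|P'|,|Q'|\ge\theta^5|I|/4$, and $\Gamma_{i-1}$ has density at most $2\theta$ on $P'\times Q'$. All our suppositions hold together with probability at least $\theta^{O(1)}(|I|/|R|)^3\ge2^{1-\lambda}$.

\emph{The centers.} Put $\Delta=t_{v_0}-z_{v_0}$. Independently for each $v\in P'$, with probability at least $\rho=\pi\theta/258$ we have $|\hat t_v-z_v-\Delta|\le2^{i+1}$ and
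\[
t_v^A-z_v\in[\Delta,\Delta+2^{i-5}].
\]
By (W2) for $I$, such a $v$ is not deleted. Form $I_A$ from these vertices, thinning at random so that each member of $P'$ is included with probability exactly $\rho$. Form $I_B\subseteq Q'$ in the same way. By (W3), $|I|=d^{1-o(1)}$. So the Chernoff and Markov inequalities show that, with probability at least $1/2$, both sets have at least half their expected size and $\Gamma_{i-1}$ has density at most $32\theta$ on $I_A\times I_B$.

A threat between $I_A$ and $I_B$ requires slack at most $2^{i-2}+2^{i-5}\le2^{i-1}$. Consider the average of either term of $F$. Adjacent pairs contribute at most $32\theta$. Positive slacks on non-adjacent pairs contribute at most $\theta$. Non-positive slacks contribute at most $\sqrt d/(\theta^7|I|)\le\theta$, by Lemma~\ref{lem:place}(b). The total for both terms is at most $68\theta$.
\end{proof}

\subsection{Finding a sparse pair}
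Procedure \texttt{Split} receives finite probability spaces $(X,\mu)$ and $(Y,\nu)$ of full support, and a relation $H\subseteq X\times Y$. Its guarantee refers to unknown distributions $\mu^*$ on $X$ and $\nu^*$ on $Y$. We write $\E$ and $\E^*$ for expectations under the known and the unknown distributions. Let $\kappa=\lambda^{-16}$ and
\[
\Lambda_0=1+\kappa,\quad\beta_0=2^{-\lambda^3},\qquad\qquad\Lambda_j=\lambda^j,\quad\beta_j=2^{-5jh}\quad(1\le j\le\lambda).
\]
The index $j=0$ refers to the space $Y$, and the indices $j\ge1$ refer to $X$. A set $S\subseteq Y$ is \emph{heavy} if $\nu^*(S)\ge\Lambda_0\nu(S)+\beta_0^2$. A set $S\subseteq X$ is \emph{heavy} if $\mu^*(S)\ge\Lambda_j\mu(S)+\beta_j^2$ for some $j\ge1$.

A \emph{random level set} of a $[0,1]$-valued function $f$ is $\{f>\vartheta\}$, with $\vartheta$ uniform in $[0,1]$. By averaging over $\vartheta$, it is heavy with probability at least $\beta_j^2$ whenever
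\begin{equation}\label{eq:level}
\E^*f\ge\Lambda_j\E f+2\beta_j^2 .
\end{equation}

\texttt{Split} considers the positive semidefinite matrices $Z$, indexed by the disjoint union of $X$ and $Y$, that have entries in $[0,2^{2\lambda+1}]$ and satisfy
\begin{equation}\label{eq:sdp}
\E_{y,y'}Z_{yy'}\ge1,\qquad\qquad\E_{x,y}\big[\mathbf 1_H(x,y)Z_{xy}\big]\le2^{1-2h}.
\end{equation}
For any index $r$, write $m_r=\E_yZ_{ry}$. Let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(s)=\min\{1,s_+\}$, where $s_+=\max\{s,0\}$. The procedure minimizes, up to additive error $2^{-\lambda^4}$,
\[
\Phi(Z)=\E_x\psi(4/\lambda-m_x)+\sum_{j=0}^{\lambda}\Phi_j(Z)/\beta_j,\qquad\text{where }\Phi_j(Z)=\E_{r,r'}\psi(Z_{rr'}-\Lambda_j^2)
\]
and $r,r'$ are independent points of the space to which $j$ refers. It returns
\[
X'=\{x:m_x\ge2/\lambda\},\qquad Y'=\{y:m_y\ge1-\lambda^{-8}\},
\]
together with the following \emph{sampler}. Pick $j\in\{0,\dots,\lambda\}$ uniformly and put $T_j(r,r')=\psi'(Z_{rr'}-\Lambda_j^2)$. With equal probability, let $f$ be the row $T_j(r,\cdot)$ of a random $r$, or the mean row $\E_rT_j(r,\cdot)$. Output a random level set of $f$. If no feasible matrix is found, all outputs are empty.

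\begin{lemma}\label{lem:split}
\texttt{Split} can be implemented in polynomial time, with the following guarantee. Suppose that $\mu^*\le2^\lambda\mu$, $\nu^*\le2^\lambda\nu$, and $(\mu^*\times\nu^*)(H)\le2^{-2h}$. Then either the sampler outputs a heavy set with probability at least $2^{-5\lambda^3}$, or
\begin{equation}\label{eq:sparse}
\mu^*(X')\ge1-3/\lambda,\qquad\nu(Y')\ge1-5\lambda^{-8},\qquad(\mu\times\nu)\big(H\cap(X'\times Y')\big)\le2^{-h}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ equal $\mu^*/\mu$ on $X$ and $\nu^*/\nu$ on $Y$. The matrix $Z^*=\xi\xi^{\top}$ is feasible. So is every symmetric matrix within Frobenius distance $\beta_0$ of $Z^*+\beta_0(\mathrm{Id}+\mathbf 1\mathbf 1^{\top})$. Hence the ellipsoid method~\cite{GLS} finds a feasible $Z$ of the required accuracy in polynomial time. Along the segment from $Z$ to $Z^*$, the derivative of $\Phi$ is $2^{2\lambda^3}$-Lipschitz. Its value at $Z$ is therefore at least $-\lambda^{-2}$; otherwise a short step would lower $\Phi$ by more than $2^{-\lambda^4}$.

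\emph{Using optimality.} Suppose that, for some $j$, the mean row of $T_j$ satisfies~\eqref{eq:level}, or the rows that satisfy~\eqref{eq:level} have starred measure at least $\beta_j^2$. Then the sampler outputs a heavy set with probability at least $2^{-\lambda}\beta_0^4/(2\lambda+2)\ge2^{-5\lambda^3}$. So assume that this happens for no $j$. Using first the rows and then the mean row, we get
\[
\E[T_jZ^*]=\E^*_r\E^*_{r'}T_j\le\Lambda_j\E_r^*\E_{r'}T_j+3\beta_j^2\le\Lambda_j^2\,\E T_j+5\Lambda_j\beta_j^2.
\]
As $s\psi'(s)\ge\psi(s)$, the derivative of $\Phi_j$ towards $Z^*$ is $\E[T_j(Z^*-Z)]\le5\Lambda_j\beta_j^2-\Phi_j(Z)$. With $g_x=(4/\lambda-m_x)_+$, the derivative of the first term of $\Phi$ is $\E[g_x(m_x-\xi_x)]\le4\lambda^{-2}-\E^*g$. Since $5\sum_j\Lambda_j\beta_j\le\lambda^{-2}$, we conclude that
\[
\E^*g+\sum_j\Phi_j(Z)/\beta_j\le6\lambda^{-2}.
\]
Outside $X'$ we have $g_x\ge2/\lambda$, which gives the first bound in~\eqref{eq:sparse}. Also $\Phi_j(Z)\le\beta_j$ for all $j$, and so
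\begin{equation}\label{eq:tails}
\Pr[Z_{xx'}>2\lambda^{2j}]\le\beta_j\quad(j\ge1),\qquad\qquad\Pr[Z_{yy'}>1+4\kappa]\le2\beta_0/\kappa^2.
\end{equation}
The last inequality gives $\E(m_y-1)_+\le\E(Z_{yy'}-1)_+\le5\kappa$. As $\E m_y\ge1$, it follows that $\E(1-m_y)_+\le5\kappa$. This gives the second bound in~\eqref{eq:sparse}.

\emph{Using positivity.} Write $Z_{rr'}=\langle\mathbf v_r,\mathbf v_{r'}\rangle$ and $\mathbf e=\E_y\mathbf v_y$. Then $m_r=\langle\mathbf v_r,\mathbf e\rangle$ and $\|\mathbf e\|^2\le1+5\kappa$. Put $\mathbf u_y=\mathbf v_y-\mathbf e$ for $y\in Y'$, and $\mathbf u_y=0$ otherwise. The quantity $G=\langle\mathbf u_y,\mathbf u_{y'}\rangle$ equals $Z_{yy'}-m_y-m_{y'}+\|\mathbf e\|^2$ on $Y'\times Y'$. Thus $G\le2^{2\lambda+2}$ always, and $G\le3\lambda^{-8}$ whenever $Z_{yy'}\le1+4\kappa$.

Let $q$ be the least even integer with $\lambda^q\ge2^{h+1}$. Then $q\le h$ and $\lambda^q\le2^{2h}$. The odd moment $\E G^{q+1}=\|\E\mathbf u_y^{\otimes(q+1)}\|^2$ is non-negative. Hence, by~\eqref{eq:tails},
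\[
\E|G|^{q+1}\le2\,\E G_+^{q+1}\le4(3\lambda^{-8})^{q+1},\qquad\text{and so}\qquad\E G^q\le(6\lambda^{-8})^q.
\]
Again by~\eqref{eq:tails}, $\E Z_{xx'}^q\le(2\lambda^2)^q\big(1+\sum_{j\ge1}\lambda^{2jq}\beta_j\big)\le(4\lambda^2)^q$. The Cauchy--Schwarz inequality now gives
\[
\E\langle\mathbf v_x,\mathbf u_y\rangle^q=\big\langle\E\mathbf v_x^{\otimes q},\E\mathbf u_y^{\otimes q}\big\rangle\le\big(\E Z_{xx'}^q\cdot\E G^q\big)^{1/2}\le\lambda^{-2q}.
\]
So the pairs with $|\langle\mathbf v_x,\mathbf u_y\rangle|>1/\lambda$ have measure at most $\lambda^{-q}\le2^{-h-1}$. Every other pair in $X'\times Y'$ has $Z_{xy}=m_x+\langle\mathbf v_x,\mathbf u_y\rangle\ge1/\lambda$. By~\eqref{eq:sdp}, those among them that lie in $H$ have measure at most $\lambda2^{1-2h}\le2^{-h-1}$. This gives the third bound.
\end{proof}

\subsection{Building a placement}
Procedure \texttt{Build}$(\cS,k)$ returns a solution of $\cS$ with at most $2^k$ coordinates. Along the way, it and its recursive calls \emph{report} states for later use. On an empty state it returns the empty placement. For $k=0$, it places a coordinate with maximum $w(L_v)$ at its center. For $k\ge1$, it performs $2^{\lambda^{38}}$ independent trials and returns the best solution recorded, or the empty one if there is none.

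A trial obtains $\cA$ and $\cB$ from \texttt{Ruler}. It then performs $\lambda^{34}$ rounds of the following form, stopping early if $\cA$ or $\cB$ is empty. Subscripts $A$ and $B$ refer to the current two states.
\begin{enumerate}
\item Apply \texttt{Split} to the items of $\cA$ and the coordinates of $\cB$, with distributions $\mu_A,\nu_B$ and the threat relation. Call the returned sets $X_A,Y_B$. Exchange the roles to get $X_B,Y_A$.
\item Let $A_1$ consist of the items $x\in X_A$ such that: the members of $Y_B$ that threaten $x$ have $\nu_B$-measure at most $2^{-h/2}$; the leader of $x$ lies in $Y_A$; and the members of $X_B$ that this leader threatens have $\mu_B$-measure at most $2^{-h/2}$. Call \texttt{Build} with $k-1$ on $\cA$ restricted to $A_1$. Let $\sigma_1$ be the result, and let $E_1\subseteq A_1$ be the items it serves.
\item Let $B_1$ consist of the items $x\in X_B$ such that: no coordinate of $\sigma_1$ threatens $x$; the leader of $x$ lies in $Y_B$; and this leader threatens at most a $2^{-h/4}$ fraction of the weight of $E_1$. Call \texttt{Build} with $k-1$ on $\cB$ restricted to $B_1$, obtaining $\sigma_2$. Record $\sigma_1\cup\sigma_2$.
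\item Draw a set $S$ from one of four equally likely sources: the two samplers, $X_A\setminus A_1$, and $X_B\setminus B_1$. If $S$ is a set of items, report the restriction of its state to $S$, and then replace $S$ by a random level set of the function $v\mapsto\mu_v(S)$.
\item If $S$ is a set of coordinates of $\cB$, restrict $\cB$ to the items they lead. If it is a set of coordinates of $\cA$, restrict $\cA$ likewise, and \emph{reset} $\cB$ to the output of \texttt{Ruler}.
\end{enumerate}
A coordinate threatens all items that it leads in the other state, so $\sigma_1$ and $\sigma_2$ are disjoint. The reset in step~5 will keep threats between the two witnesses rare while both states shrink. Put $\eta=1-10/\lambda$.

\begin{lemma}\label{lem:build}
Let $0\le k\le h/8$. Suppose that $\cS$ has a $(b,\pi,\ell)$-witness with $\eta^k\pi\ge1/(8K)$ and $\ell+k\le\lambda^{1/3}$. With probability at least $1/2$, \texttt{Build}$(\cS,k)$ either
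\begin{itemize}
\item[(i)] returns a solution of value at least $(2\eta^2)^kb$, or
\item[(ii)] reports a state that has an $(\eta^k\beta_j^2b/4,\ \eta^k\lambda^j\pi/2,\ \ell+k)$-witness for some $j\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ follows from (W1). Call either outcome a \emph{success}. It suffices to show that a trial succeeds with probability at least $2^{-\lambda^{38}}$.

\emph{The invariant.} With probability at least $2^{-\lambda}$, Lemma~\ref{lem:ruler} provides sets $I_A^0,I_B^0$. Let $I_A$ consist of the $v\in I_A^0$ for which $F(v,\cdot)$ has average at most $140\theta$ on $I_B^0$. This is at least half of $I_A^0$. At the start and after each reset, let $I_B$ consist of the $u\in I_B^0$ for which $F(\cdot,u)$ has average at most $280\theta$ on the current $I_A$. This is at least half of $I_B^0$. When step~5 restricts a state to $S$, intersect the corresponding set $I_A$ or $I_B$ with $S$. Then $F$ always has average at most $280\theta\le2^{-2h}$ on $I_A\times I_B$. Starred distributions and heaviness refer to these current sets.

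Call a round an \emph{increment} if the set in step~5 is heavy. An increment multiplies the density of $I_A$ or $I_B$, among the coordinates of its state, by at least $1+\kappa$. It keeps at least a $\beta_0^2$ fraction of that set. The starting densities exceed $2^{-\lambda/2}$. So a sequence of increments has at most $\lambda^{17}/2$ increments on $\cA$, and at most that many consecutive ones on $\cB$. In particular, it has fewer than $\lambda^{34}$ rounds.

Throughout such a sequence, $I_A$ and $I_B$ have density at least $\theta^7|I|/(2|R|)$ and size at least $2^{-\lambda^{20}}\theta^7|I|/2$. This has two consequences. First, Lemma~\ref{lem:split} applies to both calls in step~1. Second,
\begin{equation}\label{eq:w3}
\text{subsets of $I_A$ or $I_B$ of relative size at least $2^{-\sqrt\lambda/2}$ satisfy (W3) with $\ell+1$.}
\end{equation}
We will show that, after any sequence of increments, the next round is a success or an increment with probability at least $2^{-8\lambda^3}$. The trial then succeeds with probability at least $2^{-\lambda-8\lambda^{37}}\ge2^{-\lambda^{38}}$.

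\emph{Drawing a heavy set is enough.} A heavy set of coordinates is an increment. Suppose that step~4 draws a heavy set $S$ of items, say of $\cA$, with index $j$. Put $f(v)=\mu_v(S)$ and $f^*(v)=\mu_v^*(S)$. With expectations over coordinates, heaviness says that $\E^*f^*\ge\lambda^j\E f+\beta_j^2$.

If $\E^*f\ge2\E f+\beta_j^2\lambda^{-j}$, then $f$ satisfies~\eqref{eq:level} with index $0$. The round is then an increment with probability at least $\beta_0^2$. Otherwise $\E^*[f^*-\lambda^jf/2]\ge\beta_j^2/2$. In that case, at least a $\beta_j^2/4$ fraction of the $v\in I_A$ satisfy
\[
f^*(v)\ge\lambda^jf(v)/2+\beta_j^2/4.
\]
In the reported state, these coordinates satisfy (W2), and they satisfy (W1) with parameters $\beta_j^2b/4$ and $\lambda^j\pi/2$. The latter parameter cannot exceed $1$, so $j\le\log\lambda$ and~\eqref{eq:w3} applies. This gives (ii).

It remains to show that, with probability at least $2^{-5\lambda^3-2}$, the round succeeds or draws a heavy set.

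\emph{The remaining case.} By Lemma~\ref{lem:split}, we may assume~\eqref{eq:sparse} for both calls in step~1. Markov's inequality gives
\[
\mu_A(X_A\setminus A_1)\le2\cdot2^{-h/2}+5\lambda^{-8}\le\lambda^{-2}.
\]
If $X_A\setminus A_1$ is heavy, it is drawn with probability $1/4$. Otherwise its $\mu_A^*$-measure is at most $2/\lambda$, so $\mu_A^*(A_1)\ge1-5/\lambda$. Then at least half of $I_A$ keep an $\eta$ fraction of their good weight in $A_1$. By~\eqref{eq:w3}, they form an $(\eta b,\eta\pi,\ell+1)$-witness. By induction, with probability at least $1/2$ we get (ii) or a solution $\sigma_1$ of value at least $V=(2\eta^2)^{k-1}\eta b$.

In the latter case, the definition of $A_1$ and Markov's inequality give
\[
\mu_B(X_B\setminus B_1)\le2^{k-h/2}+5\lambda^{-8}+2^{-h/4}\le\lambda^{-2}.
\]
As before, either this set is heavy, or with probability at least $1/2$ we get (ii) or a solution $\sigma_2$ of value at least $V$. The union $\sigma_1\cup\sigma_2$ serves all items of $B_1$ that $\sigma_2$ serves. It loses at most a $2^{k-h/4}\le1-\eta$ fraction of the weight of $E_1$. Its value is thus at least $2\eta V=(2\eta^2)^kb$, which gives (i).
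\end{proof}

\subsection{The algorithm}\label{sec:final}
If $J_0\ge2^{\lambda^{1/8}}$, the algorithm applies Lemma~\ref{lem:fast} with $k=4K$. Otherwise it works in $\lfloor\log\lambda\rfloor$ phases with a pool of states, which at first holds only the initial state. A phase runs \texttt{Build}$(\cS,k)$ with $h=8k$, for every $\cS$ in the pool and every integer $k\in[\lambda^{1/8},\lambda^{1/4}]$. The reported states form the next pool. The whole process is repeated $\lambda$ times. Every returned placement is converted to a vector as in Lemma~\ref{lem:place}(a). The output is the best among these vectors and that of \texttt{BestApproval}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_1>0$ such that, on every instance of {\sf OptPSR}, the algorithm runs in polynomial time and, with probability at least $1/2$, returns a $(\log d)^{c_1\log\log d}/d$-approximate solution.
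\end{theorem}
\begin{proof}
We prove that the ratio is at least $K/d$. If $J_0\ge2^{\lambda^{1/8}}$, then $K\log K=O(\log n)$. Lemma~\ref{lem:fast} then achieves this ratio in polynomial time. So assume that $J_0<2^{\lambda^{1/8}}$.

A run of \texttt{Build} has at most $2^{\lambda^{39}}$ rounds, counting those of recursive calls, and each round reports at most one state. All phases together thus have at most $2^{\lambda^{40}}\le d$ rounds. Scales stay above $-5\lambda$, and every placement is a solution of the initial state. Hence all positions are at most $2^{J_0+2}=\poly(n)$ in absolute value, and all numbers have polynomial bit length. The running time is polynomial.

If $\OPT\le d/K$, then \texttt{BestApproval} achieves the ratio. Otherwise~\eqref{eq:assume} holds. We follow one state per phase, together with integers $s\geq 0$ and $k$, such that the state has a
\[
\big(2^{-k/2},\ \lambda^{s/2}/(4K),\ 1+s\lambda^{1/4}\big)\text{-witness},\qquad\text{where }\lambda^{1/8}\le k\le200^s\lceil\lambda^{1/8}\rceil.
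\]
The initial state qualifies with $s=0$. The second parameter of a witness is at most $1$, so $s\le2\log(4K)/\log\lambda\le(\log\lambda)/99$. It follows that $k\le\lambda^{1/4}$ and $\eta^{2k}\ge1/2$, and that Lemma~\ref{lem:build} applies.

In outcome (i), the placement has value at least $2^{k/2-1}\ge2K^2$. Its vector has gain at least $K\ge(K/d)\OPT$. In outcome (ii), the first parameter of the new witness is at least $2^{-k/2-80jk-3}\ge2^{-100jk}$, and the second has grown by a factor of at least $\lambda^j/4\ge\lambda^{j/2}$. So the reported state qualifies with $s+j$ and $200jk$ in place of $s$ and $k$.

By the bound on $s$, outcome (ii) occurs at most $(\log\lambda)/99$ times. Hence we reach outcome (i) with probability at least $1/\lambda$, and the $\lambda$ repetitions raise this above $1/2$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}
Both reductions in this section use unit weights and vectors with entries in $\{-1,0,1\}$. They therefore apply even when the profile is listed agent by agent.

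\begin{theorem}\label{thm:np}
For every fixed $\epsilon\in(0,1)$, it is NP-hard to approximate {\sf OptPSR} within $d^{-1+\epsilon}$.
\end{theorem}
\begin{proof}
Zuckerman~\cite{Z} proved this bound for the independence number of $d$-vertex graphs. Apply Example~\ref{ex:is}.
\end{proof}

To match Theorem~\ref{thm:main}, we use the following random formulas. Fix $\epsilon>0$. Let $r$ be a large integer, let $p$ be a prime with $\log r\le p\le r^{\epsilon/4}$, and put $k=\lceil\epsilon\log r\rceil$. A formula has $m=\lceil r^{1+\epsilon}\rceil$ clauses. Each clause consists of an independent uniform tuple of distinct variables $v_1,\dots,v_k\in[r]$, and of shifts $b_1,\dots,b_k\in\mathbb F_p$. An assignment $\zeta:[r]\to\mathbb F_p$ satisfies the clause if $j\mapsto\zeta(v_j)-b_j$ is an affine function over $\mathbb F_p$.

In the \emph{null} distribution, all shifts are uniform and independent. In the \emph{planted} distribution, a uniform $\zeta$ is drawn first. Then, independently for each clause, with probability $1/2$ the shifts are conditioned on $\zeta$ satisfying the clause, and otherwise they are uniform.

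\begin{hypothesis}\label{hyp}
There is $\epsilon\in(0,1/4)$ such that, for all large $r$ and all $p$ as above, no circuit of size $2^{r^\epsilon}$ distinguishes the planted from the null distribution with advantage $r^{-\epsilon}$.
\end{hypothesis}

The values of a random affine function are pairwise uniform. For such predicates, Kothari et al.~\cite{KMOW} show that the sum-of-squares method needs degree $r/(2^{O(k)}(m/r)^2\log r)=r^{1-O(\epsilon)}$ to refute a null formula. The unconditioned clauses are there to defeat Gaussian elimination.

\begin{theorem}\label{thm:tight}
Under Hypothesis~\ref{hyp}, there is a constant $c_2$ such that no randomized algorithm with polynomial, or even quasi-polynomial, running time returns a $(\log d)^{c_2\log\log d}/d$-approximate solution of {\sf OptPSR} with probability at least $1/2$ for all large $d$.
\end{theorem}
\begin{proof}
We view a formula as a hypergraph on $[r]\times\mathbb F_p$. Each clause contributes $p^2$ edges, namely $\{(v_j,b_j+f(j)):j\in[k]\}$ for each affine $f$. Each of the following holds with probability at least $1-1/r$.
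\begin{itemize}
\item[(P)] In a planted formula, some set of $r$ points contains at least a $1/(3p^2)$ fraction of the edges.
\item[(N)] In a null formula, every set of at most $rp/16$ points contains at most an $r^{-\epsilon/2}$ fraction of the edges.
\end{itemize}
For (P), take the graph of $\zeta$ and apply the Chernoff bound. For (N), fix the set. A clause has an edge inside it with probability at most $p^28^{-k}\le r^{-2\epsilon}$. So at least $t=\lceil mr^{-\epsilon/2}\rceil$ clauses have one with probability at most $\binom mtr^{-2\epsilon t}\le2^{-t}$. Since $t\ge r^{1+\epsilon/2}$, a union bound over the at most $2^{rp}$ sets proves (N).

\paragraph{Description of the reduction}
Given a large $d$, choose a prime $p\in[\log^2d,2\log^2d]$. Let $r_0=2^{\lceil(\log\log d)^2\rceil}$ and $r_{i+1}=r_i^2$. Let $r_0,\dots,r_{g-1}$ be the terms that do not exceed $d$, so that $g\le\log\log d$. For each $i<g$, take an independent formula on $r_i$ variables, with hypergraph $H_i$. Each coordinate $u\in[d]$ \emph{marks} each point of $H_i$ independently with probability $1/r_i$.

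A \emph{test} consists of a sequence of $T=\lceil8/\epsilon\rceil$ edges from each $H_i$, with repetitions allowed. The number of tests is $M\le\prod_ir_i^{2T}\le d^{4T}$. For a test $\sigma$, let $S_\sigma$ be the set of coordinates that mark a point of one of its edges. For every test $\sigma$ and every $v\in[d]$, create the constraint
\[
\alpha_v>\sum_{u\in S_\sigma}\alpha_u.
\]

\paragraph{Proof of correctness}
Suppose first that all formulas are planted and satisfy (P). A coordinate marks no point of the $g$ sets given by (P) with probability at least $4^{-g}$. So, with probability $1-o(1)$, there are at least $4^{-g}d/2$ such coordinates. Let $\alpha$ be their indicator vector. It satisfies the constraint of $(\sigma,v)$ whenever $v$ is one of them and all edges of $\sigma$ lie inside those sets. Hence
\begin{equation}\label{eq:yes}
\OPT\ge\tfrac12\,4^{-g}(3p^2)^{-Tg}\,dM=dM/(\log d)^{O(\log\log d)}.
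\end{equation}

Suppose next that all formulas are null and satisfy (N). A given set of $32r_i$ coordinates leaves a given set of more than $r_ip/16$ points of $H_i$ unmarked with probability at most $e^{-2r_ip}$. There are at most $d^{32r_i}2^{r_ip}\le e^{r_ip}$ such pairs of sets. So, with probability $1-o(1)$, for every $i$, any $32r_i$ coordinates leave at most $r_ip/16$ points of $H_i$ unmarked.

Take any $\alpha\ge0$, and rename the coordinates so that $\alpha_1\ge\dots\ge\alpha_d$. The constraint of $(\sigma,v)$ can hold only if $S_\sigma$ avoids $\{1,\dots,v\}$. For $v>32r_0$, let $i<g$ be the largest index with $32r_i\le v$; then $v<32r_i^2$. The $T$ edges that $\sigma$ takes from $H_i$ must lie among the points left unmarked by $1,\dots,v$. By (N), the fraction of such tests is at most $r_i^{-T\epsilon/2}\le r_i^{-4}\le(32/v)^2$. Hence
\begin{equation}\label{eq:no}
\OPT\le M\Big(32r_0+\sum_{v>32r_0}(32/v)^2\Big)\le33r_0M=M(\log d)^{O(\log\log d)}.
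\end{equation}

Now suppose that an algorithm as in the statement exists, with $c_2$ large enough. Run it and accept if the gain exceeds $33r_0M$. By~\eqref{eq:yes} and~\eqref{eq:no}, this distinguishes the two cases with advantage at least $1/3$. Change the formulas from null to planted one at a time. Some single change alters the acceptance probability by at least $1/(3g)\ge r_0^{-\epsilon}$. Fixing the other formulas and all coins gives a distinguishing circuit for one $r_i$, of size $2^{(\log d)^{O(1)}}\le2^{r_0^\epsilon}$. This contradicts Hypothesis~\ref{hyp}.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}
We have improved the polynomial-time approximation ratio for {\sf OptPSR} from $k/d$, for constant $k$, to $(\log d)^{\Omega(\log\log d)}/d$. Under Hypothesis~\ref{hyp}, only the constant in the exponent can be improved further.

The main open problem is to prove Theorem~\ref{thm:tight} from a standard worst-case assumption. The bounds~\eqref{eq:yes} and~\eqref{eq:no} use the formulas only through properties (P) and (N), so a natural goal is a reduction from satisfiability that produces such hypergraphs. It would also be interesting to determine the constant in the exponent and to remove the randomness from the algorithm.

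\begin{thebibliography}{99}
\bibitem{AK} E.~Amaldi and V.~Kann. The complexity and approximability of finding maximum feasible subsystems of linear relations. \emph{Theoretical Computer Science}, 147:181--210, 1995.
\bibitem{BKS} B.~Barak, G.~Kindler, and D.~Steurer. On the optimality of semidefinite relaxations for average-case and generalized constraint satisfaction. In \emph{ITCS}, 2013.
\bibitem{BS} P.~Berman and G.~Schnitger. On the complexity of approximating the independent set problem. \emph{Information and Computation}, 96:77--94, 1992.
\bibitem{CCKV} I.~Caragiannis, X.~Chatzigeorgiou, G.~A. Krimpas, and A.~A. Voudouris. Optimizing positional scoring rules for rank aggregation. arXiv:1609.07460, 2016.
\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems. \emph{Discrete Applied Mathematics}, 25:37--52, 1989.
\bibitem{F02} U.~Feige. Relations between average case complexity and approximation complexity. In \emph{STOC}, 2002.
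\bibitem{F04} U.~Feige. Approximating maximum clique by removing subgraphs. \emph{SIAM Journal on Discrete Mathematics}, 18:219--225, 2004.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KLM} Z.~Kelley, S.~Lovett, and R.~Meka. Explicit separations between randomized and deterministic number-on-forehead communication. In \emph{STOC}, 2024.
\bibitem{KM} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. In \emph{FOCS}, 2023.
\bibitem{KMOW} P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer. Sum of squares lower bounds for refuting any CSP. In \emph{STOC}, 2017. arXiv:1701.04521.
\bibitem{L26} S.~Lovett. Approximating independent sets using additive combinatorics. arXiv:2610.25047, 2026.
\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications}, 16:264--280, 1971.
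\bibitem{Z} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3:103--128, 2007.
\end{thebibliography}
\end{document}
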